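\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}
\title[The Fong--Sourour conjecture]{The Fong--Sourour conjecture for classical Banach spaces}
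\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a space $L^p(\mu)$, $1\leq p<\infty$, or a space $C(K)$ with $K$ metrizable or extremally disconnected. We prove that the norm of an elementary operator on the Calkin algebra of $X$ equals its distance from the weakly compact operators. This settles the Fong--Sourour conjecture for $L^1$, $C[0,1]$ and $\ell^\infty$. We also prove the conjecture for all separable rearrangement invariant spaces on $[0,1]$, and we show that its weakly compact form fails for some space $C(K)$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

An \textit{elementary operator} on a Banach algebra $\A$ is a map of the form $x\mapsto\sum_{i=1}^r a_ixb_i$, where the coefficients $a_i,b_i$ belong to $\A$. On the algebra of all operators on a Banach space, many of these maps are compact. By a theorem of Vala \cite{vala}, this happens whenever all the coefficients are compact operators. Fong and Sourour \cite{fs} showed that, for Hilbert space, every compact elementary operator has a representation of this kind.

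Fong and Sourour also conjectured that zero is the only compact elementary operator on the Calkin algebra of $\ell^2$. Apostol and Fialkow \cite{af} proved more: the norm of any elementary operator on that algebra is equal to its essential norm. Magajna \cite{mag} gave another solution of the conjecture, and Mathieu \cite{m1} showed that compactness may be replaced by weak compactness.

Saksman and Tylli \cite{st1} took up the problem for the Calkin algebra of a Banach space $X$. They proved that weakly compact elementary operators on this algebra vanish if $X$ has an unconditional basis. When the basis is $1$-unconditional, they obtained the \textit{Apostol--Fialkow formula}
\begin{equation}\label{AF}
 \|\Phi\|=\|\Phi\|_e=\|\Phi\|_w
\end{equation}
for every elementary operator $\Phi$ on the Calkin algebra. Here $\|\cdot\|_e$ and $\|\cdot\|_w$ are the distances from the compact and the weakly compact operators. Accounts of these results can be found in the surveys \cite{m2} and \cite{st2}.

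Some hypothesis on $X$ is needed, since the space of Argyros and Haydon \cite{ah} has a one-dimensional Calkin algebra. However, the hypothesis of Saksman and Tylli excludes the classical spaces $L^1[0,1]$, $C[0,1]$ and $\ell^\infty$, none of which even embeds in a space with an unconditional basis. To our knowledge the conjecture has remained open for all three. Their isometric result does not cover $L^p[0,1]$, $1<p<\infty$, $p\neq2$, either, as this space has no $1$-unconditional basis.

In this paper we prove \eqref{AF} for all these spaces. In place of changes of sign we use contractions which move certain terms of a given sequence close to later terms. Section 2 contains a lower bound for the weak essential norm that is suited to such operators. In Section 3 we prove \eqref{AF} for $L^p(\mu)$, where $1\leq p<\infty$ and $\mu$ is arbitrary. In Section 4 we prove it for $C(K)$, where $K$ is metrizable or extremally disconnected, and we deduce the conjecture for complemented subspaces, among them all injective Banach spaces. That section ends with a space $C(K)$ whose Calkin algebra does admit a non-zero weakly compact multiplication. In Section 5 we prove the conjecture for the separable rearrangement invariant spaces on $[0,1]$, including those, such as $L\log L$, which have no unconditional basis.

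We now fix our notation. The scalar field $\F$ is $\R$ or $\mathbb{C}$. The closed unit ball of a Banach space $X$ is $X_1$. We write $\B(X)$ and $\K(X)$ for the bounded and the compact operators on $X$, and $\pi$ for the quotient map onto the Calkin algebra $\Q(X)=\B(X)/\K(X)$. Throughout,
\[
 E(x)=\sum_{i=1}^r a_ixb_i
\]
is an elementary operator on $\B(X)$, and $\Phi$ is the operator on $\Q(X)$ determined by $\Phi\pi=\pi E$. Every elementary operator on $\Q(X)$ arises in this way. An operator on $X$ acts on $X^d$ coordinatewise. When we work in $L^p$, the symbol $|\cdot|$ denotes the $\ell^p$-norm on $\F^d$, and $L^p(\mu)^d$ is normed as $L^p(\mu;\F^d)$. For a compact Hausdorff space $K$ we put $M(K)=C(K)^*$. This space is isometric to an $L^1$-space, and $M(K)^d$ carries the sum of the norms. A \textit{Markov operator} is a positive unital operator.

We use the subsequence splitting lemma in the following form \cite[Section 5.2]{ak}. If $\lambda$ is a finite measure and $(f_n)$ is bounded in $L^1(\lambda)$, then, after passing to a subsequence, there are disjoint sets $D_n$ such that $(f_n1_{D_n^c})$ is uniformly integrable.

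\section{A LOWER BOUND FOR THE WEAK ESSENTIAL NORM}

It is convenient to estimate the operator $\pi E:\B(X)\to\Q(X)$. We have
\[
 \|\pi E\|=\|\Phi\|,\qquad \|\pi E\|_w\leq\|\Phi\|_w\leq\|\Phi\|_e\leq\|\Phi\|,\qquad \|\pi E\|_w\leq\|E\|_w .
\]
Consequently, if
\begin{equation}\label{goal}
 \|\pi E\|_w\geq\|E(x)\|_e\qquad\text{for every }x\in\B(X)_1,
\end{equation}
then
\begin{equation}\label{full}
 \|\Phi\|=\|\Phi\|_e=\|\Phi\|_w=\|\pi E\|_w\leq\|E\|_w .
\end{equation}

By a \textit{chain} we mean a set of pairs of positive integers $\{(n_k,m_k):k\in\N\}$ with
\[
 n_1<m_1<n_2<m_2<\cdots .
\]
It is a chain \textit{in} $N\subseteq\N$ if all these integers belong to $N$. An infinite subset of a chain is again a chain.

\begin{proposition}\label{criterion}
Let $\varphi_{n,m}\in\B(X)^*$, $n<m$, be functionals of norm at most $M$, and let $c\in\R$. Suppose that the following conditions hold.
\begin{enumerate}
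 \item If $y\in\K(X)$, then $\varphi_{n,m}(y)\to0$ along every chain.
 \item For every finite set $S\subseteq\B(X)$ there is a chain along which $\varphi_{n,m}(y)\to0$ for all $y\in S$.
 \item For every chain $A=\{(n_k,m_k)\}$ there is $x_A\in\B(X)_1$ such that
 \[
 \liminf_k\re\varphi_{n_k,m_k}(E(x_A))\geq c.
 \]
\end{enumerate}
Then $M\|\pi E\|_w\geq c$.
\end{proposition}

\begin{proof}
Suppose that $W:\B(X)\to\Q(X)$ is weakly compact and that $\delta=c-M\|\pi E-W\|>0$. Let $\U$ be a free ultrafilter on the set of pairs which contains a chain $A$. By (1), the formula $\psi_\U(\pi(y))=\lim_\U\varphi_{n,m}(y)$ defines a functional on $\Q(X)$ of norm at most $M$. By (3),
\begin{equation}\label{large}
 \re\psi_\U(Wx_A)\geq\delta .
\end{equation}

We construct chains $A_{j,k}$, $1\leq j\leq k$, and operators $y_k$ such that
\begin{enumerate}
 \item[(a)] $A_{j,k+1}\subseteq A_{j,k}$;
 \item[(b)] $A_k=A_{1,k}\cup\dots\cup A_{k,k}$ is a chain, and $\pi(y_k)=Wx_{A_k}$;
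 \item[(c)] $\varphi_{n,m}(y_k)\to0$ along $A_{j,j}$ whenever $k<j$.
\end{enumerate}
The chain $A_{1,1}$ is arbitrary. After step $k$, condition (2) gives a chain $A$ along which $\varphi_{n,m}(y_l)\to0$ for all $l\leq k$. Select pairs from $A_{1,k},\dots,A_{k,k},A$ in cyclic order, each pair lying entirely to the right of the preceding one. The pairs selected from these $k+1$ chains form $A_{1,k+1},\dots,A_{k+1,k+1}$, respectively. Their union is a chain, and we choose $y_{k+1}$ according to (b).

For each $j$, let $\U_j$ be a free ultrafilter containing $A_{j,k}$ for all $k\geq j$. Put $\psi_j=\psi_{\U_j}$ and $z_k=Wx_{A_k}$. By \eqref{large} and (c),
\[
 \re\psi_j(z_k)\geq\delta\quad(j\leq k),\qquad \psi_j(z_k)=0\quad(j>k).
\]
We finish with Grothendieck's double limit argument. Let $z$ be a weak cluster point of $(z_k)$ and $\psi$ a weak* cluster point of $(\psi_j)$. The first relation gives $\re\psi_j(z)\geq\delta$ for all $j$, so $\re\psi(z)\geq\delta$. The second gives $\psi(z_k)=0$ for all $k$, so $\psi(z)=0$. This is a contradiction.
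\end{proof}

\begin{remark}\label{iterated}
Condition (2) holds if $\lim_n\lim_m\varphi_{n,m}(y)=0$ for every $y\in\B(X)$. This property and condition (1) are preserved when the indices are restricted to an infinite set $N$. In that situation it is therefore enough to verify (3) for the chains in some infinite set $N$.
\end{remark}

\section{THE CALKIN ALGEBRA OF $L^p(\mu)$}

In this section $1\leq p<\infty$. We first construct the contractions needed for condition (3). They are obtained by treating separately the uniformly integrable part and the disjoint part of a sequence.

\begin{lemma}\label{split}
Let $\lambda$ be a finite measure, $(g_n)$ a bounded sequence in $L^p(\lambda)^d$ and $\eps>0$. After passing to a subsequence, we have
\[
 \Big\|g_n-u_n-\sum_{j=1}^J\rho_{j,n}w_j\Big\|\leq\eps\qquad(n\in\N),
\]
where $(|u_n|^p)$ is uniformly integrable, $J\geq0$, $w_1,\dots,w_J\in\F^d$, and the $\rho_{j,n}$ are non-negative norm one functions carried by pairwise disjoint sets $D_{j,n}$.
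\end{lemma}

\begin{proof}
Apply the splitting lemma to $(|g_n|^p)$ and put $u_n=g_n1_{D_n^c}$. Divide the unit sphere of $\F^d$ into finitely many Borel sets $S_j$ of diameter at most $\eta$, and choose $e_j\in S_j$. Let $D_{j,n}$ be the subset of $D_n$ on which $g_n\neq0$ and $g_n/|g_n|\in S_j$. Then
\[
 \Big\|g_n-u_n-\sum_j|g_n|1_{D_{j,n}}e_j\Big\|\leq\eta\|g_n\|.
\]
We may assume that the norm of $|g_n|1_{D_{j,n}}$ converges to some $c_j$. Discard the indices $j$ with $c_j=0$. For the others, let $\rho_{j,n}$ be the normalization of $|g_n|1_{D_{j,n}}$ and put $w_j=c_je_j$. It remains to take $\eta$ small and to omit finitely many $n$.
\end{proof}

Berkes and P\'eter \cite{bp} showed that a tight sequence of random variables has subsequences which are close to exchangeable sequences. The next lemma rests on a finite-valued form of this idea, which we prove directly.

\begin{lemma}\label{exchange}
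Let $(\Omega,\lambda)$ be a finite measure space, $(u_n)$ a sequence in $L^p(\lambda)^d$ with $(|u_n|^p)$ uniformly integrable, and $\eps>0$. There is an infinite set $N$ with the following property. For every chain $\{(n_k,m_k)\}$ in $N$ there is a positive contraction $V$ on $L^p(\lambda)$ which preserves integrals and satisfies $\|Vu_{n_k}-u_{m_k}\|\leq\eps$ for all $k$.
\end{lemma}

\begin{proof}
We may assume that $\lambda(\Omega)=1$. By uniform integrability there are a finite set $\Gamma\subseteq\F^d$ and measurable maps $\xi_n:\Omega\to\Gamma$ with $\|u_n-\xi_n\|\leq\eps/4$. Choose $\eta>0$ with $\eta^{1/p}\operatorname{diam}\Gamma\leq\eps/4$. We shall find an infinite set $N$, a finite partition $\mathcal P$ of $\Omega$ and maps $\zeta_n:\Omega\to\Gamma$, $n\in N$, such that $\lambda(\zeta_n\neq\xi_n)\leq\eta$ and such that the $\zeta_n$ are independent and identically distributed conditionally on each member of $\mathcal P$.

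Choose finitely many atoms so that the union $P_0$ of the other atoms has measure at most $\eta/2$. The chosen atoms and $P_0$ will be members of $\mathcal P$. On $P_0$ let all the $\zeta_n$ take one fixed value. After passing to a subsequence, the value of $\xi_n$ on each chosen atom does not depend on $n$, and there we put $\zeta_n=\xi_n$.

We may also assume that $1_{\{\xi_n=\gamma\}}$ converges weakly in $L^2(\lambda)$ to a function $q_\gamma$, for each $\gamma\in\Gamma$. Put $\eta'=\eta/(4\,\#\Gamma)$. Complete $\mathcal P$ by dividing the non-atomic part of $\Omega$ into finitely many sets $P$ of positive measure on which every $q_\gamma$ oscillates by at most $\eta'$. The averages $q_\gamma(P)$ of the $q_\gamma$ over $P$ form a probability vector.

We choose the elements of $N$ successively. At a given step, the maps $\zeta_l$ already defined divide each of these sets $P$ into finitely many cells. For all large $n$, every such cell $B\subseteq P$ satisfies
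\[
 |\lambda(B\cap\{\xi_n=\gamma\})-q_\gamma(P)\lambda(B)|\leq2\eta'\lambda(B)\qquad(\gamma\in\Gamma).
\]
Take such an $n$ as the next element of $N$. Since $B$ is non-atomic, we can change $\xi_n$ on a subset of $B$ of measure at most $\eta\lambda(B)/2$ to obtain $\zeta_n$ with $\lambda(B\cap\{\zeta_n=\gamma\})=q_\gamma(P)\lambda(B)$ for all $\gamma$. This completes the construction, and $\|u_n-\zeta_n\|\leq\eps/2$ for $n\in N$.

Let $\G$ be the $\sigma$-algebra generated by $\mathcal P$ and the $\zeta_n$. Given a chain in $N$, the joint distribution of $\mathcal P$ and $(\zeta_n)$ is invariant under the permutation which interchanges $n_k$ and $m_k$ for all $k$. This permutation therefore induces a positive, integral preserving isometry $U$ of $L^p(\G)$ with $U\zeta_{n_k}=\zeta_{m_k}$. We take $V=U\E_\G$, where $\E_\G$ is the conditional expectation.
\end{proof}

\begin{proposition}\label{shiftLp}
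Let $\mu$ be any measure, $(g_n)$ a bounded sequence in $L^p(\mu)^d$ and $\eps>0$. There is an infinite set $N$ such that, for every chain $\{(n_k,m_k)\}$ in $N$, some contraction $s$ on $L^p(\mu)$ satisfies $\|sg_{n_k}-g_{m_k}\|\leq\eps$ for all $k$.
\end{proposition}

\begin{proof}
The $g_n$ are carried by a $\sigma$-finite set. Restricting to this set and changing the density, we may work on a finite measure space $(\Omega,\lambda)$. Apply Lemma \ref{split} with $\eps/5$. After omitting finitely many $n$, the set $D=\bigcup_{j,n}D_{j,n}$ is so small that $\|u_n1_D\|\leq\eps/5$ for all $n$. Apply Lemma \ref{exchange}, with $\eps/5$, to the restrictions of the $u_n$ to $\Omega\setminus D$. This gives $N$ and, for each chain in $N$, a contraction $V$ on $L^p(\Omega\setminus D)$. On $L^p(D)$ define
\[
 V'f=\sum_{j,k}\Big(\int_{D_{j,n_k}}f\rho_{j,n_k}^{\,p-1}\,d\lambda\Big)\rho_{j,m_k}.
\]
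By H\"older's inequality and disjointness, $V'$ is a contraction, and $V'\rho_{j,n_k}=\rho_{j,m_k}$. Since $g_n$ is within $2\eps/5$ of $u_n1_{\Omega\setminus D}+\sum_j\rho_{j,n}w_j$, the operator $s=V\oplus V'$ has the required property.
\end{proof}

We next describe functionals which detect the essential norm. For an operator $t:Y\to Z$ put $\chi(t)=\inf_F\|q_Ft\|$, where $F$ runs over the finite-dimensional subspaces of $Z$ and $q_F:Z\to Z/F$ is the quotient map. This is the Hausdorff measure of non-compactness of $t$. The following facts about it are of a standard kind.

\begin{lemma}\label{AL}
Let $t:Y\to L^1(\mu)$ be a bounded operator.
\begin{enumerate}
 \item If $c<\chi(t)$, there are $f_n\in Y_1$ and a weak* null sequence $(h_n)$ in the unit ball of $L^1(\mu)^*$ with $\re h_n(tf_n)>c$ for all $n$.
 \item If $Y=L^1(\mu)$, then $\|t\|_e\leq\chi(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
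A finite family of disjoint sets $B$ of finite positive measure defines an averaging projection $Pf=\sum_B\mu(B)^{-1}(\int_Bf)1_B$. Directed by inclusion of their ranges, these projections converge strongly to the identity.

(1) Choose inductively $f_n\in Y_1$ and averaging projections $P_n$ with increasing ranges so that first $\dist(tf_n,\ran P_n)>c$ and then $\dist(P_{n+1}tf_n,\ran P_n)>c$. There is a functional $h_n'$ of norm at most one which vanishes on $\ran P_n$ and has $\re h_n'(P_{n+1}tf_n)>c$. Put $h_n=h_n'P_{n+1}=h_n'(P_{n+1}-P_n)$. By the martingale convergence theorem, $(P_nf)$ converges in norm for every $f$. Hence $(h_n)$ is weak* null.

(2) Fix $F$. Given $P$, choose for each of its sets $B$ a point $z_B\in F$ nearest to $t(1_B/\mu(B))$, and put $v_Pf=\sum_B(\int_Bf)z_B$. Then $\|tP-v_P\|\leq\|q_Ft\|$. The bounded net $(v_P)$ of operators into $F$ has a pointwise cluster point $v$. This operator has finite rank, and $\|t-v\|\leq\|q_Ft\|$.
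\end{proof}

\begin{lemma}\label{reflexive}
Let $X$ be reflexive with the approximation property, $t\in\B(X)$ and $\eps>0$. There are finitely many numbers $\alpha_l\geq0$ with sum one, and weakly convergent sequences $f_{l,n}\to f_l$ in $X_1$ and $h_{l,n}\to h_l$ in $(X^*)_1$, such that
\[
 \lim_n\re\sum_l\alpha_lh_{l,n}(tf_{l,n})\geq\|t\|_e-\eps
\]
and such that the functional $\psi(y)=\sum_l\alpha_lh_l(yf_l)$ on $\B(X)$ has norm at most $\eps$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the weak closure in $X\times X^*\times\R$ of
\[
 \Omega_0=\{(f,h,\re h(tf)):f\in X_1,\ h\in(X^*)_1\}.
\]
It is weakly compact, and by the Eberlein--\v Smulian theorem each of its points $(f,h,\beta)$ is the weak limit of a sequence in $\Omega_0$. For $v\in\K(X)$ the function $\hat v(f,h,\beta)=\re h(vf)$ is continuous on $\Omega$ and vanishes at the origin. Thus
\[
 \sigma(g)=\inf_{v\in\K(X)}\max_\Omega(g-\hat v)
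\]
is a finite sublinear functional on $C(\Omega;\R)$. Its value at the coordinate function $\beta$ is $\inf_v\|t-v\|=\|t\|_e$. By the Hahn--Banach theorem there is a linear functional $\nu\leq\sigma$ with $\nu(\beta)=\|t\|_e$. Since $\nu(g)\leq\max g$ for all $g$, it is a Radon probability measure. Since $\sigma(\pm\hat v)\leq0$, it annihilates every $\hat v$.

A Radon measure on a weakly compact set has norm separable support \cite[Theorem 4.3]{lin}. By the Pettis measurability theorem, the map $(f,h,\beta)\mapsto(h\otimes f,\beta)$ is therefore Bochner integrable with values in $(X^*\hat\otimes X)\times\R$, where $\hat\otimes$ is the projective tensor product. The tensor $\int h\otimes f\,d\nu$ annihilates the finite rank operators, so it is zero by the approximation property. Hence $(0,\|t\|_e)$ lies in the closed convex hull of the range of this map. We obtain a convex combination of points $(f_l,h_l,\beta_l)\in\Omega$ with $\|\sum\alpha_lh_l\otimes f_l\|\leq\eps$ and $\sum\alpha_l\beta_l\geq\|t\|_e-\eps$. Finally, we take sequences in $\Omega_0$ converging weakly to these points.
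\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{mainLp}
Let $X=L^p(\mu)$, where $1\leq p<\infty$ and $\mu$ is any measure. Then \eqref{full} holds for every elementary operator $E$ on $\B(X)$. In particular, $\|\Phi\|=\|\Phi\|_e=\|\Phi\|_w$ for every elementary operator $\Phi$ on $\Q(X)$.
\end{theorem}

\begin{proof}
Let $x\in\B(X)_1$, $t=E(x)$ and $\eps>0$. If $p>1$, take $\alpha_l$, $f_{l,n}$, $h_{l,n}$ and $\psi$ from Lemma \ref{reflexive}. If $p=1$, take a single index $l$, the sequences given by Lemma \ref{AL} for $c=\|t\|_e-\eps$, and $\psi=0$. In both cases put
\[
 \varphi_{n,m}(y)=\sum_l\alpha_lh_{l,m}(yf_{l,n})-\psi(y).
\]
These functionals have norm at most $1+\eps$, and $\lim_n\lim_m\varphi_{n,m}(y)=0$ for every $y$. If $y$ is compact, then $\varphi_{n,m}(y)\to0$ as $n,m\to\infty$. For $p>1$ this is because $yf_{l,n}\to yf_l$ in norm. For $p=1$ it is because a weak* null sequence tends to zero uniformly on compact sets.

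Apply Proposition \ref{shiftLp} to $g_n=(b_if_{l,n})_{i,l}$. For a chain in the resulting set $N$, let $s$ be the corresponding contraction. With $C=\sum_i\|a_i\|$ we have
\[
 \|E(xs)f_{l,n_k}-tf_{l,m_k}\|=\Big\|\sum_ia_ix(sb_if_{l,n_k}-b_if_{l,m_k})\Big\|\leq C\eps .
\]
Therefore
\[
 \liminf_k\re\varphi_{n_k,m_k}(E(xs))\geq\|t\|_e-(1+C+\|E\|)\eps .
\]
By Proposition \ref{criterion} and Remark \ref{iterated}, the right-hand side is at most $(1+\eps)\|\pi E\|_w$. Letting $\eps\to0$ gives \eqref{goal}.
\end{proof}

\section{THE CALKIN ALGEBRA OF $C(K)$}

Proposition \ref{shiftLp} applies to sequences in $M(K)$, but the contraction it provides need not be an adjoint. Our first aim is to obtain an adjoint when $K$ is metrizable.

\begin{lemma}\label{transport}
Let $K$ be a compact metric space, and let $\mu_k\to\mu$ and $\nu_k\to\nu$ be weak* convergent sequences of probability measures on $K$. There are Markov operators $\tau_k$ on $C(K)$ which converge strongly to the identity and satisfy
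\[
 \limsup_k\|\tau_k^*\mu_k-\nu_k\|\leq\|\mu-\nu\|.
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$ and a finite partition of unity $(\theta_l)$ whose supports are non-empty and have diameter at most $\delta$. Write $\theta_l\nu_k=\nu_k(\theta_l)\nu_{k,l}$, where $\nu_{k,l}$ is a probability measure on $\supp\theta_l$, and put $\tau_{k,\delta}f=\sum_l\nu_{k,l}(f)\theta_l$. This is a Markov operator, and $\|\tau_{k,\delta}f-f\|$ is at most the modulus of continuity of $f$ at $\delta$. Moreover,
\[
 \|\tau_{k,\delta}^*\mu_k-\nu_k\|\leq\sum_l|\mu_k(\theta_l)-\nu_k(\theta_l)|\leq\|\mu-\nu\|+\delta
\]
for all large $k$. Take $\tau_k=\tau_{k,\delta_k}$, where $\delta_k\to0$ sufficiently slowly.
\end{proof}

\begin{proposition}\label{shiftC}
Let $K$ be a compact metric space, $(\nu_n)$ a bounded sequence in $M(K)^d$ and $\eps>0$. There is an infinite set $N$ such that, for every chain $\{(n_k,m_k)\}$ in $N$, some Markov operator $s$ on $C(K)$ satisfies
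\[
 \limsup_k\|s^*\nu_{n_k}-\nu_{m_k}\|\leq\eps .
\]
\end{proposition}

\begin{proof}
Regard $(\nu_n)$ as a sequence in $L^1(\lambda_0)^d$ for a probability measure $\lambda_0$, and apply Lemma \ref{split} with $\eps/4$. The $\rho_{j,n}$ are now probability measures carried by disjoint Borel sets $D_{j,n}$. We may assume that $\rho_{j,n}\to\rho_j$ weak* for each $j$. Put $\lambda=\lambda_0+\sum_j\rho_j$, and identify measures that are absolutely continuous with respect to $\lambda$ with their densities. The sequence
\[
 \tilde u_n=(u_n,\rho_1,\dots,\rho_J)
\]
is uniformly integrable in $L^1(\lambda)^{d+J}$. Choose $0<\theta<\eta<1$ so that $5\eta(1+\sum_j|w_j|)\leq\eps/2$ and
\begin{equation}\label{ui}
 \lambda(B)\leq\theta\quad\Longrightarrow\quad\int_B|\tilde u_n|\,d\lambda\leq\eta\quad\text{for all }n.
\end{equation}

\textit{Step 1.} After passing to a subsequence, there are continuous functions $0\leq h_{j,n}\leq1$ with pairwise disjoint supports such that
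\begin{equation}\label{bumps}
 \rho_{j,n}(h_{j,n})\geq1-\eta,\qquad\lambda\Big(\bigcup_{j,n}\supp h_{j,n}\Big)\leq\theta .
\end{equation}
Indeed, suppose that the union $C$ of the finitely many supports already chosen has $\lambda(C)<\theta$. Since $C$ is closed, $\limsup_n\rho_{j,n}(C)\leq\rho_j(C)<\eta$. Also $\lambda(D_{j,n})\to0$ by disjointness. Hence for large $n$ there are compact sets $C_j\subseteq D_{j,n}\setminus C$ with $\rho_{j,n}(C_j)>1-\eta$ and $\lambda(C\cup\bigcup_jC_j)<\theta$. By regularity and Urysohn's lemma we can choose $h_{j,n}$ equal to one on $C_j$, so that all the supports remain disjoint and their union still has measure less than $\theta$.

\textit{Step 2.} Let $N$ be given by Lemma \ref{exchange} for $(\tilde u_n)$ and $\eta$. Fix a chain in $N$, and let $V$ be the corresponding operator on $L^1(\lambda)$. Then $V^*$ is a Markov operator on $L^\infty(\lambda)$. By Lusin's theorem there is a compact set $K_0$ with $\lambda(K\setminus K_0)\leq\theta$ on which $V^*f$ has a continuous version, for each $f$ in a countable dense subset of $C(K)$. We may assume that $K_0$ is the support of $\lambda|_{K_0}$. Then $C(K_0)$ is a closed sublattice of $L^\infty(\lambda|_{K_0})$, and so $f\mapsto(V^*f)|_{K_0}$ is a Markov operator from $C(K)$ to $C(K_0)$.

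By the Borsuk--Dugundji theorem there is a Markov extension operator from $C(K_0)$ to $C(K)$; see \cite[Section 4.4]{ak}. Composing the two, we obtain a Markov operator $s_0$ on $C(K)$ with $s_0f=V^*f$ almost everywhere on $K_0$. For $g\in L^1(\lambda)$ it follows that
\[
 \|s_0^*g-Vg\|\leq2\int_{K\setminus K_0}|g|\,d\lambda .
\]
By \eqref{ui} and the choice of $V$, we have $\|s_0^*\tilde u_{n_k}-\tilde u_{m_k}\|\leq3\eta$. In particular,
\begin{equation}\label{s0}
 \|s_0^*u_{n_k}-u_{m_k}\|\leq3\eta,\qquad\|s_0^*\rho_j-\rho_j\|\leq3\eta .
\end{equation}

\textit{Step 3.} We have $s_0^*\rho_{j,n_k}\to s_0^*\rho_j$ and $\rho_{j,m_k}\to\rho_j$ weak*. By Lemma \ref{transport} and \eqref{s0}, there are Markov operators $\tau_{j,k}$, tending strongly to the identity as $k\to\infty$, with
\begin{equation}\label{tau}
 \limsup_k\|(s_0\tau_{j,k})^*\rho_{j,n_k}-\rho_{j,m_k}\|\leq3\eta .
\end{equation}
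Define
\[
 sf=s_0f+\sum_{j,k}h_{j,n_k}\cdot s_0(\tau_{j,k}f-f)\qquad(f\in C(K)).
\]
The terms of the series have disjoint supports and their norms tend to zero, so the series converges uniformly. At each point of $K$, the value of $sf$ is a convex combination, with weights independent of $f$, of the values of $s_0f$ and of at most one $s_0\tau_{j,k}f$. Thus $s$ is a Markov operator on $C(K)$.

Outside the supports of the $h_{j,n}$ we have $sf=s_0f$. By \eqref{ui}, \eqref{bumps} and \eqref{s0}, this gives $\|s^*u_{n_k}-u_{m_k}\|\leq5\eta$. We also have the pointwise estimate
\[
 |sf-s_0\tau_{j,k}f|\leq2\|f\|(1-h_{j,n_k}).
\]
By \eqref{bumps} and \eqref{tau}, this gives $\limsup_k\|s^*\rho_{j,n_k}-\rho_{j,m_k}\|\leq5\eta$. Altogether,
\[
 \limsup_k\|s^*\nu_{n_k}-\nu_{m_k}\|\leq\frac\eps2+5\eta\Big(1+\sum_j|w_j|\Big)\leq\eps.\qedhere
\]
\end{proof}

To detect the essential norm on $C(K)$ we use sequences in the second dual. For condition (2) of Proposition \ref{criterion} it will be important that their weak* limits are continuous functions.

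\begin{lemma}\label{norming}
Let $(\nu_n)$ be a bounded sequence in $M(K)$ and $\eta>0$. After passing to a subsequence, there are $F_n\in(C(K)^{**})_1$ which converge weak* to an element of $C(K)$ and satisfy $\re F_n(\nu_n)\geq\|\nu_n\|-\eta$.
\end{lemma}

\begin{proof}
Write $\nu_n=g_n\lambda$ for a Radon probability measure $\lambda$, and choose unimodular functions $e_n$ with $e_ng_n=|g_n|$. We may assume that $e_n\to e$ weak* in $L^\infty(\lambda)$, and that $(g_n1_{D_n^c})$ is uniformly integrable for some disjoint sets $D_n$. By Lusin's theorem there are $f\in C(K)_1$ and a Borel set $B$ such that $f=e$ outside $B$ and $\int_{B\setminus D_n}|g_n|\,d\lambda\leq\eta/2$ for all $n$. Put
\[
 F_n(\nu)=\int f\,d\nu+\int_{B^c\cup D_n}(e_n-f)\,d\nu_a\qquad(\nu\in M(K)),
\]
where $\nu_a$ is the part of $\nu$ that is absolutely continuous with respect to $\lambda$. The functional $F_n$ integrates $e_n$ against $1_{B^c\cup D_n}\nu_a$ and $f$ against the rest of $\nu$, so $\|F_n\|\leq1$. Since $e=f$ on $B^c$ and $|\nu_a|(D_n)\to0$, we have $F_n\to f$ weak*. Finally,
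\[
 \re F_n(\nu_n)\geq\|\nu_n\|-2\int_{B\setminus D_n}|g_n|\,d\lambda\geq\|\nu_n\|-\eta.\qedhere
\]
\end{proof}

The next proof begins with a localization that is familiar from the study of best compact approximation in spaces of continuous functions; compare \cite{mach}.

\begin{lemma}\label{essC}
Let $K$ be a compact metric space, $t\in\B(C(K))$, $0<c<\|t\|_e$ and $\eps>0$. There are a point $\omega\in K$, finitely many numbers $\alpha_l\geq0$ with sum one, sequences $\omega_{l,n}\to\omega$ in $K$, and sequences $(F_{l,n})_n$ in $(C(K)^{**})_1$ with weak* limits $f_l\in C(K)$, such that
\[
 \Big\|\sum_l\alpha_lf_l\Big\|\leq\eps,\qquad\liminf_n\re\sum_l\alpha_lF_{l,n}(t^*\delta_{\omega_{l,n}})\geq c-\eps .
\]
\end{lemma}

\begin{proof}
There is a point $\omega$ such that, for every $\nu\in M(K)$, each neighbourhood of $\omega$ contains a point $\omega'$ with $\|t^*\delta_{\omega'}-\nu\|>c$. Otherwise we could find a finite partition of unity $(\theta_j)$ and measures $\nu_j$ with $\|t^*\delta_{\omega'}-\nu_j\|\leq c$ for $\omega'\in\supp\theta_j$. The finite rank operator $f\mapsto\sum_j\nu_j(f)\theta_j$ would then be within distance $c$ of $t$.

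Let $G$ be the set of all $(f,\beta)\in C(K)\times\R$ for which there are $\omega_n\to\omega$ and $F_n\in(C(K)^{**})_1$ with $F_n\to f$ weak* and $\liminf_n\re F_n(t^*\delta_{\omega_n})\geq\beta$. Given $\nu\in M(K)$, choose $\omega_n\to\omega$ with $\|t^*\delta_{\omega_n}-\nu\|>c$, and apply Lemma \ref{norming} to the measures $t^*\delta_{\omega_n}-\nu$. For every $\eta>0$ we obtain an $f$ with $(f,c-\eta+\re\nu(f))\in G$. Therefore
\begin{equation}\label{support}
 \sup_{(f,\beta)\in G}\big(\beta-\re\nu(f)\big)\geq c\qquad(\nu\in M(K)).
\end{equation}

It suffices to show that $(0,c)$ lies in the closed convex hull of $G$. If it does not, there are $\kappa\in\R$ and $\nu\in M(K)$ with $\sup_G(\kappa\beta-\re\nu(f))<\kappa c$. Since $(0,0)\in G$ and $c>0$, we have $\kappa>0$. Dividing by $\kappa$ contradicts \eqref{support}.
\end{proof}

\begin{theorem}\label{mainC}
Let $X=C(K)$, where the compact space $K$ is metrizable or extremally disconnected. Then \eqref{full} holds for every elementary operator $E$ on $\B(X)$. In particular, $\|\Phi\|=\|\Phi\|_e=\|\Phi\|_w$ for every elementary operator $\Phi$ on the Calkin algebra of $C[0,1]$, $\ell^\infty$ or $L^\infty[0,1]$.
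\end{theorem}

\begin{proof}
Let $x\in\B(X)_1$, $t=E(x)$, $0<c<\|t\|_e$ and $\eps>0$. Put $C=\sum_i\|b_i\|$. To prove \eqref{goal} we must show that $\|\pi E\|_w\geq c$.

Suppose first that $K$ is metrizable. With the notation of Lemma \ref{essC}, let $f=\sum_l\alpha_lf_l$ and
\[
 \varphi_{n,m}(y)=\sum_l\alpha_lF_{l,m}(y^*\delta_{\omega_{l,n}})-(yf)(\omega).
\]
These functionals have norm at most $1+\eps$. Since each $yf_l$ is continuous,
\[
 \lim_n\lim_m\varphi_{n,m}(y)=\lim_n\sum_l\alpha_l(yf_l)(\omega_{l,n})-(yf)(\omega)=0 .
\]
If $y$ is compact, then $y^*\delta_{\omega_{l,n}}\to y^*\delta_\omega$ in norm, and so $\varphi_{n,m}(y)\to0$ as $n,m\to\infty$.

Apply Proposition \ref{shiftC} to $\nu_n=(a_i^*\delta_{\omega_{l,n}})_{i,l}$. For a chain in $N$ and the corresponding operator $s$, we have
\[
 E(sx)^*\delta_{\omega_{l,n_k}}-t^*\delta_{\omega_{l,m_k}}=\sum_ib_i^*x^*\big(s^*a_i^*\delta_{\omega_{l,n_k}}-a_i^*\delta_{\omega_{l,m_k}}\big).
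\]
The upper limit of the norms of these measures is at most $C\eps$. Hence
\[
 \liminf_k\re\varphi_{n_k,m_k}(E(sx))\geq c-(1+C+\|E\|)\eps .
\]
We apply Proposition \ref{criterion} and Remark \ref{iterated}, and let $\eps\to0$.

Now suppose that $K$ is extremally disconnected. Then $X$ is $1$-injective: an operator into $X$ extends to any larger domain without increase of norm \cite[\S11]{lacey}. If $F\subseteq X^*$ is finite-dimensional, the restriction of $t$ to the preannihilator of $F$ has norm $\|q_Ft^*\|$. A norm preserving extension of this restriction differs from $t$ by a finite rank operator. Thus $\|t\|_e\leq\chi(t^*)$. By Lemma \ref{AL}, there are $\mu_n\in M(K)_1$ and a weak* null sequence $(F_n)$ in $(X^{**})_1$ with $\re F_n(t^*\mu_n)>c$.

Write $t^*\mu_n=g_n\lambda$ for a Radon probability measure $\lambda$. Choose a separable, closed, self-adjoint unital subalgebra $Z$ of $X$ which is invariant under all the operators $xb_i$ and whose closure in $L^1(\lambda)$ contains every $g_n$. We identify $Z$ with $C(K')$ through a continuous surjection $q:K\to K'$, where $K'$ is metrizable. Let $\lambda'$ be the image of $\lambda$ under $q$. Define a linear contraction $\iota:M(K')\to M(K)$ by
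\[
 \iota(\nu)=\Big(\frac{d\nu_a}{d\lambda'}\circ q\Big)\lambda,
\]
where $\nu_a$ is the absolutely continuous part of $\nu$ with respect to $\lambda'$. By the choice of $Z$, we have $\iota((t^*\mu_n)|_Z)=t^*\mu_n$. Put
\[
 \varphi_{n,m}(y)=F_m\big(\iota((y^*\mu_n)|_Z)\big).
\]
These functionals have norm at most one. Since $(F_m)$ is weak* null, they satisfy condition (1) of Proposition \ref{criterion}, and $\lim_m\varphi_{n,m}(y)=0$ for all $n$ and $y$.

Apply Proposition \ref{shiftC} on $K'$ to $\nu_n=((a_i^*\mu_n)|_Z)_i$. For a chain in $N$ we obtain a contraction on $Z$, which we extend by injectivity to a contraction $s$ on $X$. For $z\in Z$,
\[
 \big(E(sx)^*\mu_{n_k}-t^*\mu_{m_k}\big)(z)=\sum_i\big(s^*a_i^*\mu_{n_k}-a_i^*\mu_{m_k}\big)(xb_iz).
\]
As $xb_iz\in Z$, it follows that
\[
 \limsup_k\big\|(E(sx)^*\mu_{n_k}-t^*\mu_{m_k})|_Z\big\|\leq C\eps .
\]
Hence $\liminf_k\re\varphi_{n_k,m_k}(E(sx))\geq c-C\eps$, and we conclude as before.
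\end{proof}

\begin{corollary}\label{complemented}
Let $Y$ be isomorphic to a complemented subspace of one of the spaces in Theorem \ref{mainLp} or Theorem \ref{mainC}; for instance, let $Y$ be any injective Banach space. There is a constant $C_Y$ such that
\[
 \|\Phi\|\leq C_Y\min\{\|\Phi\|_w,\|E\|_w\}
\]
for every elementary operator $E$ on $\B(Y)$. Thus every weakly compact elementary operator on $\Q(Y)$ is zero, and every weakly compact elementary operator on $\B(Y)$ takes its values in $\K(Y)$.
\end{corollary}

\begin{proof}
Let $j:Y\to X$ and $q:X\to Y$ satisfy $qj=I$, and put $\gamma=\|j\|\|q\|$. The maps $R(x)=qxj$ and $S(y)=jyq$ between $\B(X)$ and $\B(Y)$ have norm at most $\gamma$ and preserve compactness, and $RS$ is the identity. The operator $\tilde E=SER$ is elementary on $\B(X)$, with coefficients $ja_iq$ and $jb_iq$, and $E=R\tilde ES$. Therefore
\[
 \|\Phi\|=\|\pi E\|\leq\gamma^2\|\pi\tilde E\|=\gamma^2\|\pi\tilde E\|_w\leq\gamma^4\|\pi E\|_w .
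\]
An injective space is complemented in some $\ell^\infty(\Gamma)=C(\beta\Gamma)$, so it is covered by the hypothesis.
\end{proof}

The following example shows that the assumption on $K$ in Theorem \ref{mainC} cannot simply be omitted. It also shows that the theorem of Saksman and Tylli does not extend from spaces with an unconditional basis to arbitrary Banach lattices.

\begin{example}
There is an infinite connected compact space $K$ such that every operator on $X=C(K)$ has the form $M_g+v$, where $M_g$ is multiplication by $g\in C(K)$ and $v$ is weakly compact. This was proved by Koszmider \cite{kos} under the continuum hypothesis and by Plebanek \cite{ple} in ZFC. The complex case follows from the real one by taking real and imaginary parts.

Since $K$ maps continuously onto $[0,1]$, it carries a non-atomic Radon probability measure $\lambda$. Let $(\sigma_n)$ be independent symmetric signs on $(K,\lambda)$. Choose disjointly supported continuous functions $0\leq h_n\leq1$ and points $\omega_n$ with $h_n(\omega_n)=1$, and define
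\[
 af=\sum_n\Big(\int f\sigma_n\,d\lambda\Big)h_n .
\]
The operator $a$ factors through $\ell^2$, so it is weakly compact. It is not compact, since $a^*\delta_{\omega_n}=\sigma_n\lambda$. Hence the multiplication $\Phi(\pi(x))=\pi(ax)$ on $\Q(X)$ is non-zero.

We claim that $\Phi$ is weakly compact. By the open mapping theorem there is a constant $C$ such that every contraction $x$ can be written as $M_g+v$ with $\|g\|\leq C$ and $v$ weakly compact. The Dunford--Pettis property of $C(K)$ implies that $av$ is compact, so $\Phi(\pi(x))=\pi(aM_g)$. Now $\|aM_g\|\leq\int|g|\,d\lambda$, and thus $g\mapsto\pi(aM_g)$ extends to a bounded operator on $L^1(\lambda)$. Bounded subsets of $C(K)$ are relatively weakly compact in $L^1(\lambda)$, and the claim follows.
\end{example}

\section{REARRANGEMENT INVARIANT SPACES}

In this section $X$ is a separable rearrangement invariant space on $[0,1]$. We recall some facts from \cite[Section 2.a]{lt}. The dual $X^*$ is a rearrangement invariant space under the integral pairing, and both spaces lie between $L^\infty$ and $L^1$. Simple functions are dense in $X$, and conditional expectations are contractions on $X$. If $X\neq L^1$ as a set, then $\|1_B\|_X$ and $\|1_B\|_{X^*}$ both tend to zero with the measure of $B$. In that case the unit balls of $X$ and $X^*$ are uniformly integrable.

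For $z',z''\in\F^r$ we write $z'\cdot z''=\sum_iz_i'z_i''$. We shall use the fundamental theorem on Young measures \cite{ball}. It states that a bounded sequence $(z_n)$ in $L^1([0,1];\F^d)$ has a subsequence for which there is a measurable family of probability measures $\kappa_\omega$ on $\F^d$ with the following property: if $\psi$ is continuous and $(\psi(z_n))$ is uniformly integrable, then $\psi(z_n)$ converges weakly in $L^1$ to $\omega\mapsto\int\psi\,d\kappa_\omega$.

\begin{lemma}\label{young}
Let $(g_n)$ and $(v_n)$ be uniformly integrable sequences in $(L^1)^r$. Suppose that $v_n\to0$ weakly, that $(g_n\cdot v_n)$ is uniformly integrable, and that $\int g_n\cdot v_n$ has a non-zero limit. After passing to a subsequence, there are real functions $\theta_n$ with $|\theta_n|\leq1/2$, and bounded functions $G,V$, such that $\theta_n\to0$ weak* in $L^\infty$,
\[
 \theta_ng_n\to G\ \text{ and }\ \theta_nv_n\to V\ \text{ weakly in }(L^1)^r,\qquad\int G\cdot V\neq0 .
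\]
\end{lemma}

\begin{proof}
Let $(\kappa_\omega)$ be the Young measure of a subsequence of $z_n=(g_n,v_n)$, and let $e(\omega)$ be the barycentre of $\kappa_\omega$. For $z=(z',z'')$ put $Q(z)=z'\cdot z''$. The second component of $e(\omega)$ is zero, and therefore
\[
 \iint Q(z-e(\omega))\,d\kappa_\omega(z)\,d\omega=\iint Q\,d\kappa_\omega\,d\omega=\lim_n\int g_n\cdot v_n\neq0 .
\]
So, for $\omega$ in a set of positive measure, $Q(z_0-e(\omega))\neq0$ for some $z_0\in\supp\kappa_\omega$.

For each open ball with rational centre and radius, fix a continuous function $0\leq\psi\leq1/2$ which is positive exactly on that ball, and put
\[
 H_\psi(\omega)=\int\psi(z)(z-e(\omega))\,d\kappa_\omega(z).
\]
As the ball shrinks to $z_0$, the vector $H_\psi(\omega)/\int\psi\,d\kappa_\omega$ tends to $z_0-e(\omega)$. Since $Q$ is homogeneous and there are only countably many balls, there is one $\psi$ for which $Q(H_\psi)$ is not almost everywhere zero. Choose a set $P$ on which $H_\psi$ is bounded and for which $\int_PQ(H_\psi)\neq0$. The functions
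\[
 \theta_n(\omega)=1_P(\omega)\Big(\psi(z_n(\omega))-\int\psi\,d\kappa_\omega\Big),\qquad(G,V)=1_PH_\psi
\]
have the required properties.
\end{proof}

\begin{lemma}\label{select}
Suppose that $X\neq L^1$ as a set. Let $(g_n)$ be bounded in $X^r$, let $(v_n)$ be weak* null in $(X^*)^r$, and assume that $\int g_n\cdot v_n$ has a non-zero limit. After passing to a subsequence, there is $\delta>0$ with the following property. For every $A\subseteq\N$ there is a contraction $s$ on $X$ such that, for all large $n$,
\[
 \re\int sg_n\cdot v_n\geq2\delta\quad\text{if }n\in A,\qquad\Big|\int sg_n\cdot v_n\Big|\leq\delta\quad\text{if }n\notin A .
\]
\end{lemma}

\begin{proof}
Apply the splitting lemma to $(g_n\cdot v_n)$, obtaining disjoint sets $D_n$. We may assume that $\int_{D_n}|g_n\cdot v_n|$ converges.

Suppose that the limit is positive. After omitting finitely many terms, there is $\delta>0$ such that, with $D=\bigcup_nD_n$,
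\[
 \int_{D_n}|g_n\cdot v_n|\geq3\delta,\qquad\int_{D\setminus D_n}|g_n\cdot v_n|\leq\delta .
\]
We let $s$ be multiplication by the function which equals $\overline{\operatorname{sgn}(g_n\cdot v_n)}$ on $D_n$ for $n\in A$ and vanishes elsewhere.

Suppose now that the limit is zero. Then $(g_n\cdot v_n)$ is uniformly integrable, and Lemma \ref{young} provides $\theta_n$, $G$ and $V$. Put $\beta=\int G\cdot V$. Approximating $G$ and $V$ in $L^2$ by simple functions, we find a finite algebra of sets $\A_0$ such that
\begin{equation}\label{base}
 \Big|\int\E_\A G\cdot\E_\A V-\beta\Big|\leq\frac{|\beta|}4\qquad\text{for every finite algebra }\A\supseteq\A_0 .
\end{equation}

We select a subsequence, again indexed by $n$, together with increasing finite algebras $\A_n$ and symmetric signs $\sigma_n$. The sign $\sigma_n$ will be $\A_n$-measurable and independent of $\A_{n-1}$, and each of the numbers
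\begin{equation}\label{errors}
\begin{gathered}
 \|\E_{\A_{n-1}}v_n\|_\infty,\qquad\|\E_{\A_{n-1}}(\sigma_ng_n-G)\|_\infty,\\
 \|\E_{\A_{n-1}}(\sigma_nv_n-V)\|_\infty,\qquad\|g_n-\E_{\A_n}g_n\|_{X^r}
\end{gathered}
\end{equation}
will be at most $1/n$. Suppose that $\A_{n-1}$ is given. As $m\to\infty$, the functions $\E_{\A_{n-1}}\theta_m$ and $\E_{\A_{n-1}}v_m$ tend to zero uniformly. Hence, for large $m$, the function $\theta=\theta_m-\E_{\A_{n-1}}\theta_m$ satisfies $|\theta|\leq1$, and the first three estimates hold with $\theta,g_m,v_m$ in place of $\sigma_n,g_n,v_n$. We take such an $m$ as the next index and relabel it $n$. By Lyapunov's convexity theorem there is a $\{-1,1\}$-valued function $\sigma_n$ such that, on each atom $B$ of $\A_{n-1}$,
\[
 \int_B\sigma_n=\int_B\theta=0,\qquad\int_B\sigma_ng_n=\int_B\theta g_n,\qquad\int_B\sigma_nv_n=\int_B\theta v_n .
\]
Finally, we choose $\A_n$ large enough to make $\sigma_n$ measurable and to give the fourth estimate.

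Given $A\subseteq\N$, let $\G$ be generated by $\A_0$ and the $\sigma_j$ with $j\in A$. Let $\G_n$ be generated by $\A_0$ and the $\sigma_j$ with $j\in A$, $j\leq n$. The family $(\sigma_j)_{j>n}$ is independent of $\A_n$, so $\E_\G$ and $\E_{\G_n}$ agree on $\A_n$-measurable functions. By \eqref{errors},
\[
 \int\E_\G g_n\cdot v_n=\int\E_{\G_n}g_n\cdot v_n+o(1),\qquad\int\E_{\G_{n-1}}g_n\cdot v_n=o(1).
\]
If $n\notin A$, then $\G_n=\G_{n-1}$, and so $\int\E_\G g_n\cdot v_n=o(1)$. If $n\in A$, then
\[
 \E_{\G_n}g_n=\E_{\G_{n-1}}g_n+\sigma_n\E_{\G_{n-1}}(\sigma_ng_n),
\]
and therefore
\begin{align*}
 \int\E_\G g_n\cdot v_n&=\int\E_{\G_{n-1}}(\sigma_ng_n)\cdot\E_{\G_{n-1}}(\sigma_nv_n)+o(1)\\
 &=\int\E_{\G_{n-1}}G\cdot\E_{\G_{n-1}}V+o(1).
\end{align*}
In view of \eqref{base}, we may take $s=(\bar\beta/|\beta|)\E_\G$ and $\delta=|\beta|/3$.
\end{proof}

\begin{theorem}
Let $X$ be a separable rearrangement invariant space on $[0,1]$. Then every weakly compact elementary operator on $\Q(X)$ is zero.
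\end{theorem}

\begin{proof}
If $X=L^1$ with an equivalent norm, Corollary \ref{complemented} applies. So assume that $X\neq L^1$ as a set and that $\Phi\neq0$. Choose $x\in\B(X)_1$ such that $t=E(x)$ is not compact; then $\chi(t)>0$. Take an increasing sequence of finite-dimensional subspaces with dense union in $X$. By the Hahn--Banach theorem there are $f_n\in X_1$ and $h_n\in(X^*)_1$, with $h_n$ vanishing on the $n$th subspace, such that $\re h_n(tf_n)\geq\chi(t)/2$. The sequence $(h_n)$ is weak* null, and we may assume that $h_n(tf_n)$ converges.

Put $g_n=(xb_if_n)_i$ and $v_n=(a_i^*h_n)_i$, so that
\[
 h_n(E(sx)f_n)=\int sg_n\cdot v_n\qquad(s\in\B(X)).
\]
Pass to the subsequence given by Lemma \ref{select}, and define
\[
 \varphi_{n,m}(y)=h_n(yf_n)-h_m(yf_m).
\]
Condition (1) of Proposition \ref{criterion} holds because $(h_n)$ is weak* null. Condition (2) follows from the Bolzano--Weierstrass theorem. Given a chain $\{(n_k,m_k)\}$, Lemma \ref{select} with $A=\{n_k:k\in\N\}$ gives condition (3), with $c=\delta$, for the contraction $sx$. Hence $\|\Phi\|_w\geq\|\pi E\|_w\geq\delta/2$, and $\Phi$ is not weakly compact.
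\end{proof}

\end{document}
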